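# Threshold for the change of ripple orientation on laser-irradiated metals in liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near-wavelength ripples (LIPSS) on copper in liquids turn from perpendicular to parallel to the laser polarization at high fluence. We show that such a change can arise as a secondary instability of the perpendicular ripples, and we derive its threshold from Maxwell's equations with the surface-impedance condition. No expansion in the ripple depth is made. The ripple profile and the skin depth define a length $\rho$, given by an exact variational formula and independent of the liquid index $n$. A wave with the symmetry of the laser field becomes bound to the ripple valleys when $2\pi n\rho$ exceeds the laser wavelength $\lambda$. Under explicit non-degeneracy conditions, the gain of parallel ripples then grows as the inverse optical loss, while that of perpendicular ripples stays bounded. The onset period is $\lambda/n$, which is consistent with the published data for water, ethanol and methanol without fitting.

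## 1 Introduction

Laser-induced periodic surface structures (LIPSS) have been known since the work of Birnbaum [1]. On metals, those with a period near the wavelength are normally perpendicular to the polarization [2]. They are attributed to interference of the incident light with surface plasmons, and the classical theories treat this for a nearly flat surface [3,4].

Maragkaki, Elkalash and Gurevich [5] found an exception on copper. At high fluence, ripples of comparable period but parallel to the polarization appear in the center of the ablated line. The effect is much clearer in liquids than in air. The authors left the mechanism open and favoured enhanced absorption of p-polarized light on the walls of the line.

Other theories do not cover this case. Pavlov et al. [6] explained a switch on high-loss metals by competition between oxidation and ablation. There the parallel ripples belong to low fluence, and only perpendicular ripples are expected on copper. Finite relief has been included in calculations of the perpendicular period [7,8]. A recent nonlinear hydrodynamic theory concerns isotropic excitation [9].

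The closest idea is due to Makin and co-workers [10], who proposed that channel and wedge plasmons running along an existing relief write anomalously oriented gratings. Channel plasmons are well known [11], and their cutoff is usually found numerically or by the effective-index approximation [12]. Variational methods have been used to prove the existence of waves travelling across gratings [13].

In this paper we turn the channel-plasmon idea into a quantitative theory of the orientation change. We obtain an exact threshold for profiles of arbitrary depth, explicit bounds on it, the onset period and the gain. To our knowledge these results are new. We report no new measurements.

## 2 Theoretical Setup

The liquid has real index $n$, and $k=2\pi n/\lambda$. The light is normally incident and polarized along $y$, with $z$ pointing into the liquid. The metal already carries perpendicular ripples of period $\Lambda$, uniform along $x$.

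The profile is smooth and mirror-symmetric about the valley bottom $y=0$ and the crest $y=\Lambda/2$. Between them it rises without overhangs. We call this half-profile $\Gamma$ and the liquid above it $D$. The arc length $s$ runs from bottom to crest, and the normal $\nu$ points into the metal.

For a metal of index $n_m+i\kappa$, we define the skin depth $\ell=\lambda/2\pi\kappa$ and the loss $\delta=n_m/\kappa$. The tangential field obeys the surface-impedance (Leontovich) condition

$$(1-i\delta)\,\mathbf E_t=\ell\,\nu\times\operatorname{curl}\mathbf E. \tag{1}$$

For copper at 1030 nm, $n_m\approx0.34$ and $\kappa\approx6.77$ [14], so $\ell\approx24.2$ nm and $\delta\approx0.05$.

Parallel ripples are a displacement $\eta(s)\cos qx$ along $\nu$, where $\eta$ has the symmetries of the profile. They scatter the laser light into fields

$$\mathbf E=(ie,U_y,U_z)\exp(iqx),\qquad e=U_z=0\ \text{ at } y=0,\ \Lambda/2 .$$

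A *valley wave* is a source-free field of this form with $\delta=0$ and $q>k$ that is square-integrable over $D$. The functions $e$ and $U=(U_y,U_z)$ can be taken real. The ordinary surface plasmon travelling along $x$ has the opposite symmetry and is not a valley wave.

With norms in $L^2(D)$, we write

$$\gamma^2=q^2-k^2,\quad \psi=\partial_yU_z-\partial_zU_y,\quad u=\|U\|^2,\quad v=\|e\|^2,\quad \beta=\frac1\ell\int_\Gamma e^2,$$

$$A=\|\operatorname{div}U\|^2+\|\psi\|^2+\frac1\ell\int_\Gamma U_s^2,\qquad B=\|\nabla e\|^2+\beta,\qquad X=\int_\Gamma eU_\nu .$$

The quadratic form of Maxwell's equations with condition (1) and $\delta=0$, supplemented by $\|\operatorname{div}\mathbf E\|^2$, is $Q=R-k^2(u+v)$, where

$$R=\|\psi\|^2+\|qU-\nabla e\|^2+\|\operatorname{div}U-qe\|^2+\frac1\ell\int_\Gamma(U_s^2+e^2).$$

The cross terms add up to $-2q\operatorname{div}(eU)$, so

$$Q=A+B+\gamma^2(u+v)-2qX. \tag{2}$$

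On a Lipschitz domain, a square-integrable field with square-integrable curl, divergence and tangential trace has a square-integrable normal trace. Smooth fields are dense among such fields [15]. We need the estimate

$$\int_\Gamma U_\nu^2\le C\,(R+u+v), \tag{3}$$

with $C$ independent of $q$. To obtain it, extend $\nu$ to a smooth periodic field $\mathbf m$ that vanishes at large $z$. Integration by parts over one period gives

$$\tfrac12\int(|E_\nu|^2-|\mathbf E_t|^2)\,ds=\operatorname{Re}\iint\big[(\mathbf m\cdot\bar{\mathbf E})\operatorname{div}\mathbf E+\mathbf m\cdot(\operatorname{curl}\mathbf E\times\bar{\mathbf E})\big]+O(\|\mathbf E\|^2),$$

and (3) follows. Below, $C$ denotes constants that depend only on $\Gamma$ and $\ell$.

## 3 Results

We first find when a valley wave exists. Consider $\Lambda$-periodic analytic functions $F$ of $y+iz$ in the liquid that vanish as $z\to\infty$, with real part even and imaginary part odd in $y$. Define

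$$\rho^2=\sup_F\ \frac{\int_D|F|^2+\ell\int_\Gamma(\operatorname{Re}F)^2}{\int_D|F'|^2+\ell^{-1}\int_\Gamma(\operatorname{Im}F)^2}. \tag{4}$$

This length does not depend on the liquid. For a flat surface the Fourier harmonics decouple and $\rho^2=\ell\Lambda/2\pi$.

**Theorem 1 (threshold and period).**

(a) If $k\rho>1$, a valley wave exists.

(b) Let $k\ell\le0.205$ and $\Lambda\le\lambda/n$. Every valley wave with $q\le2k$ satisfies

$$0<q^2-k^2\le C\,(k^2-\rho^{-2}). \tag{5}$$

In particular, there is no such wave for $k\rho\le1$. For $k\rho$ slightly above 1 there is one, and its period tends to $\lambda/n$ as $k\rho\to1$.

The hypotheses of (b) hold for all four media of [5]. The range $q\le2k$ covers periods down to $\lambda/2n$, about 390 nm in water.

*Proof. Step 1: $\rho^2=\sup X^2/(AB)$.* For given boundary values, $B$ is smallest when $e$ is harmonic. Then $e=\operatorname{Im}F$ for an admissible $F=h+ie$, and $B$ is the denominator in (4). The Cauchy–Riemann equations and Green's theorem give

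$$X=\int_D(e\operatorname{div}U-h\psi)+\int_\Gamma hU_s .$$

Hence $X^2\le AN$, where $N$ is the numerator in (4).

To approach equality, take $U=\nabla\phi+(\partial_z\chi,-\partial_y\chi)$. Here $\Delta\phi=e$ with $\phi=0$ on $\partial D$, and $\Delta\chi=h$ with $\partial_\nu\chi=-\ell h$ on $\Gamma$ and zero normal derivative on the sides. Then $\operatorname{div}U=e$, $\psi=-h$ and $U_s=\ell h$, so $X=A=N$. At infinity $U$ tends to a constant vector along $y$. Cutting it off over a height $H$ changes $A$ by $O(1/H)$.

*Step 2: existence.* For $q>k$ put

$$\mu(q)=\sup\frac{q^2X^2}{(A+\gamma^2u)(B+\gamma^2v)} .$$

By (2), $Q\ge0$ exactly when $\mu\le1$. The function $\mu$ is continuous, because $\mu/q^2$ decreases with $\gamma$ and $\gamma^4\mu/q^2$ increases. By Step 1, $\mu\to k^2\rho^2$ as $q\to k$.

If $Q\le0$ for a field with $u+v=1$, then $R\le k^2$, and (3) bounds $X$ independently of $q$. Equation (2) gives $\gamma^2\le2qX$, which is impossible for large $q$. Thus $k\rho>1$ implies $\mu(q_0)=1$ for some $q_0>k$.

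The supremum is attained, since the trace of $e$ is compact in $L^2(\Gamma)$ and that of $U_\nu$ is bounded. After rescaling $U$ and $e$, the maximizer is a nonzero null vector of the nonnegative form $Q$.

Test this vector against $\nabla(\phi\exp(iq_0x))$, with $\phi=0$ on $\partial D$. This gives

$$\int_D(\operatorname{div}U-q_0e)(\Delta-\gamma^2)\phi=0 .$$

The Dirichlet operator $\Delta-\gamma^2$ is onto $L^2(D)$, so $\operatorname{div}\mathbf E=0$. The added term in $Q$ drops out and $\mathbf E$ solves Maxwell's equations. This proves (a).

*Step 3: a boundary estimate.* A valley wave obeys $\Delta e=\gamma^2e$. We claim that

$$v\le L\int_\Gamma e^2,\qquad L=\min\Big\{\Big(\frac16+\frac{\sqrt2}{\pi}\Big)\Lambda,\ \frac{1/2+\sqrt2}{\gamma}\Big\}. \tag{6}$$

Solve $(\gamma^2-\Delta)\phi=e$ with $\phi=0$ on $\partial D$. Then $v=-\int_\Gamma e\,\partial_\nu\phi$, so it suffices to show $\int_\Gamma(\partial_\nu\phi)^2\le Lv$. Rellich's identity for the constant vector $\mathbf m=(1,-1)$ reads

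$$\int_{\partial D}(\mathbf m\cdot\nu)(\partial_\nu\phi)^2=-2\int_De\,\mathbf m\cdot\nabla\phi .$$

We have $\mathbf m\cdot\nu\ge1$ on $\Gamma$ and on $y=\Lambda/2$. Therefore

$$\int_\Gamma(\partial_\nu\phi)^2\le\int_{y=0}(\partial_y\phi)^2+2\sqrt2\,\|e\|\,\|\nabla\phi\| .$$

The energy identity and Poincaré's inequality give $\|\nabla\phi\|\le\min\{\Lambda/2\pi,\,1/2\gamma\}\|e\|$.

By the maximum principle, $|\phi|$ is bounded by the Dirichlet solution in the whole strip $0<y<\Lambda/2$ with source $|e|$, extended by zero. After a Fourier transform in $z$, the derivative of that solution at $y=0$ has the kernel

$$\frac{\sinh\xi(\Lambda/2-y)}{\sinh(\xi\Lambda/2)}\le\min\{1-2y/\Lambda,\ \exp(-\gamma y)\},\qquad \xi\ge\gamma .$$

Hence $\int_{y=0}(\partial_y\phi)^2\le\min\{\Lambda/6,\,1/2\gamma\}\,v$, which proves (6).

For $\gamma\le k/2$ we use the first entry of $L$, with $q^2\le1.25k^2$ and $k\Lambda\le2\pi$. For $k/2\le\gamma\le\sqrt3k$ we use the second, with $q^2/\gamma\le2.5k$. Since $k\ell\le0.205$, both cases give

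$$q^2v\le0.994\,\beta . \tag{7}$$

*Step 4: necessity.* A valley wave has $\operatorname{div}U=qe$. Varying the amplitudes of $U$ and $e$ in (2) gives

$$A+\gamma^2u=B+\gamma^2v=qX .$$

Thus $u$, $v$ and $X$ are positive. Put $Y=\int_DU\cdot\nabla e=X-qv$. Then

$$Y^2\le u\|\nabla e\|^2=u\,(qY+k^2v-\beta). \tag{8}$$

By (7), $\beta>k^2v$. It follows that $0<Y<qu$ and $\|\nabla e\|^2<q^2u$. Substituting $A$ and $B$, and using (8) and (7), we find

$$k^2X^2-AB=\gamma^2\,(quY+k^2uv-Y^2-qvY)\ge\gamma^2u\,(\beta-q^2v)\ge0.006\,\gamma^2u\beta .$$

By Step 1, the left side is at most $(k^2-\rho^{-2})X^2$. Poincaré's inequality gives $v\le(\Lambda/\pi)^2\|\nabla e\|^2\le Cu$. Since $R=k^2(u+v)$, estimate (3) then gives $X^2\le C\beta u$. This proves (5).

Finally, suppose that $\mu(2k)\ge1$. Keep $q=2k$ fixed and lower the wavenumber of the light. At zero wavenumber $Q\ge0$, so $\mu=1$ at some $k'\le k$. The resulting wave has $\gamma\ge\sqrt3k$, so (7) and Step 4 still apply and give $3k^2\le C(k^2-\rho^{-2})$. This is false near the threshold. There, consequently, $q_0$ can be taken below $2k$, and (5) gives $q_0\to k$. ∎

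As a second step, we bound $\rho$ from above for shallow profiles and from below for deep ones.

**Theorem 2 (shallow and deep ripples).**

(a) For a profile $z=f(y)$ with $|f'|\le\sigma$, put $\tau=\sigma+\sqrt{1+\sigma^2}$ and let $\langle\cdot\rangle$ be the average over a period. Then

$$\rho^2\le\frac{\ell\Lambda}{4\pi}(1+\tau^2)\big(1+\langle f'^2\rangle\big)+\ell^2\tau^2\sqrt{1+\sigma^2}. \tag{9}$$

(b) For rectangular valleys of depth $d$ and width $2a\le\Lambda/2$, put $p=\pi/2d$. Then

$$\rho^2\ge\frac{\ell}{a\,p^2(1+\varepsilon_1)(1+\varepsilon_2)}, \tag{10}$$

$$\varepsilon_1=\frac{2p^2a^2(a+\ell)}{3\pi d}+\frac{2p^2a\ell^2}{3(a+\ell)},\qquad \varepsilon_2=\frac{2a^2+4\sqrt3\,a\ell+p^2a^2\ell d}{3d(a+\ell)} .$$

If this bound gives $k\rho>1$, that inequality persists when the corners are slightly rounded.

Without $\varepsilon_1$ and $\varepsilon_2$, (10) gives the quarter-wave cutoff $d=(\lambda/4n)\sqrt{a/\ell}$ expected from an effective-index argument [12].

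*Proof of (a).* Write $F=h+ie$, and let $|\cdot|_2$ be the $L^2(dy)$ norm on one period of the profile. By Cauchy's theorem, $\int F^2(1+if')\,dy=0$. The real part gives $|h|_2^2\le|e|_2^2+2\sigma|h|_2|e|_2$, so $|h|_2\le\tau|e|_2$.

A primitive of $F$ maps one period of the profile to a closed curve of length $\int|F|\,ds$ and algebraic area $\iint|F|^2$. The isoperimetric and Cauchy–Schwarz inequalities yield

$$\iint|F|^2\le\frac{\Lambda}{4\pi}\big(1+\langle f'^2\rangle\big)(1+\tau^2)|e|_2^2 .$$

Also $\int h^2ds\le\sqrt{1+\sigma^2}\,\tau^2|e|_2^2$. The denominator of (4), taken over a full period, is at least $|e|_2^2/\ell$. This gives (9).

*Proof of (b).* We use $\rho^2\ge X^2/(AB)$ with a trial field. The half-valley is $0<y<a$, $0<z<d$. Extend it downward without limit. In the extended half-cell, let $\phi$ be the bounded harmonic function equal to 0 on $y=0$ and to $a$ on the rest of the boundary.

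The maximum principle gives $0\le\phi\le\min(y,a)$. Hence $\partial_\nu\phi\ge1$ on the wall and $\partial_\nu\phi\ge0$ on the ridge top. In the valley, $\phi=y+\phi_1$ with

$$\phi_1=\sum_{j\ge1}c_j\sin\frac{j\pi y}{a}\,\exp\frac{j\pi(z-d)}{a}.$$

Since $|\phi_1|\le y$ at $z=d$, we have $\sum c_j^2\le2a^2/3$.

Put $c=pa\ell/(a+\ell)$ and choose, in the valley,

$$U=\sin(pz)\,\nabla\phi+\hat z\,\frac{cy}{a}\cos pz,\qquad e=\frac ya\sin pz .$$

Above the valley take $U=\nabla\phi$, cut off as in Step 1, and $e=e_0(y)\exp(-\sqrt3(z-d)/a)$. Here $e_0$ is the symmetric triangular function of unit height on $[0,2a]$. Then $X\ge d/2$, and

$$B=\frac d2\Big(\frac1a+\frac1\ell\Big)+\frac{ap^2d}{6}+\frac{a}{3\ell}+\frac2{\sqrt3}=\frac{d(a+\ell)}{2a\ell}(1+\varepsilon_2).$$

Only the valley contributes to $A$. There

$$\psi=\Big(\frac ca-p-p\,\partial_y\phi_1\Big)\cos pz,\qquad \operatorname{div}U=p\cos(pz)\,\partial_z\phi_1-\frac{cpy}{a}\sin pz,$$

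and $U_s=c\cos pz$ on the wall. The inequality $\cos pz\le p(d-z)$ gives

$$\iint p^2\cos^2(pz)\,|\nabla\phi_1|^2\le\frac{p^4a^2}{4\pi}\sum_j\frac{c_j^2}{j}\le\frac{p^4a^4}{6\pi}.$$

The cross term in $\|\psi\|^2$ vanishes on integration over $y$. We bound $(\operatorname{div}U)^2$ by twice the sum of the squares of its two terms, and obtain

$$A\le\frac{dp^2a^2}{2(a+\ell)}+\frac{p^4a^4}{3\pi}+\frac{c^2p^2ad}{3}=\frac{dp^2a^2}{2(a+\ell)}(1+\varepsilon_1).$$

This proves (10). The last assertion holds because smooth fields are dense and $X^2/(AB)$ for a fixed smooth field is continuous under rounding. ∎

Table 1 evaluates the bounds.

**Table 1.** The length $\rho$ for copper with $\ell=24.2$ nm and $\Lambda=640$ nm. The threshold $1/k$ is 123.3 nm in water and methanol and 120.5 nm in ethanol.

| Profile | Depth (nm) | $\rho$ (nm) | $k\rho>1$ in the liquids |
|---|---|---|---|
| flat | 0 | 50 | no |
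| sinusoidal | ≤ 180 | ≤ 120.2 | no |
| valleys 50 nm wide | 220 | ≥ 126 | yes |
| valleys 100 nm wide | 310 | ≥ 124 | yes |
| valleys 200 nm wide | 450 | ≥ 126 | yes |

As a third step, we calculate the growth of ripples on the existing profile, which we treat as stationary. A displacement $\eta$ changes the absorbed fluence $S_0$ by $S_1[\eta]$ to first order. We assume that one pulse changes $\eta$ by

$$\mathcal L\eta=\mathcal W\,S_1[\eta]+\mathcal W_0\,\eta .$$

The real bounded operators $\mathcal W:L^2\to C^3$ and $\mathcal W_0:C^3\to C^3$ describe the material response, smoothed by heat conduction. They may depend smoothly on the wavevector and are otherwise arbitrary. The eigenvalues of $\mathcal L$ are the gains per pulse. We consider $\delta\to0$ with the material response and the total absorbed energy fixed.

Let $\lambda/2n<\Lambda<\lambda/n$, as in [5]. Every $x$-independent Bloch wave then has a propagating diffraction order. We assume that the lossless profile has no source-free outgoing field of this kind at the laser frequency. This excludes only bound states in the continuum.

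At $\delta=0$ the laser field $(0,U^0)$ is then unique. Its complex conjugate solves the same problem up to a phase, so we may take it real. We denote its curl by $\psi^0$ and normalize it so that $S_0=(\psi^0)^2$.

**Theorem 3 (gain).** Under these assumptions, and for $k\ell\le0.205$:

(a) The gains of perpendicular ($x$-independent) perturbations stay bounded as $\delta\to0$. If $k\rho\le1$, so do those of parallel ripples, uniformly on compact subsets of $k<q\le2k$.

(b) Let $(e,U)$ be a non-degenerate valley wave with $q_0\le2k$, and let $K=\operatorname{div}\nu$ be the curvature. Put

$$b=(1+K\ell+k^2\ell^2)\,\psi^0\psi-U_\nu\,\partial_s\psi^0,\qquad T=\int_\Gamma b\;\mathcal W[\psi^0\psi].$$

If $T\ne0$, parallel ripples with a wavenumber $q=q_0+O(\delta)$ have the gain

$$g=\frac{\ell\,|T|}{\delta\int_\Gamma(U_s^2+e^2)}+O(1). \tag{11}$$

For small loss they therefore grow, and faster than every perpendicular perturbation.

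*Proof.* The impedance scattering problem obeys the Fredholm alternative [16]. Where it has no source-free solution, its solution operator is bounded and continuous in $\delta$ and the wavevector. Compactness and Theorem 1(b) give (a).

For (b), displace the boundary by $\eta\exp(iqx)$. The normal changes by minus the surface gradient of the displacement. The first variation of the Maxwell form between the laser field and the valley wave is

$$\int_\Gamma\eta\Big\{\psi^0\psi-k^2U^0\!\cdot U+\frac1\ell\Big[(\partial_\nu+K)(U^0_sU_s)-\partial_s(U^0_\nu U_s+U_\nu U_s^0)+q_0U^0_\nu e\Big]\Big\}.$$

The last two terms come from the change of the normal, after an integration by parts. On $\Gamma$ we have

$$\psi=(\partial_\nu+K)U_s-\partial_sU_\nu,\qquad U_s=-\ell\psi,\qquad k^2U_\nu=\partial_s\psi+q_0e/\ell .$$

These are the definition of the curl, condition (1), and the normal component of Maxwell's equation. They hold also for $U^0$ with $e=0$. Substitution reduces the variation to $-\int_\Gamma\eta b$.

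On the valley wave itself, the form equals $2P(q-q_0-iq'')$ to first order in $q-q_0$ and $\delta$, where

$$P=q_0u-Y,\qquad q''=\frac{\delta}{2\ell P}\int_\Gamma(U_s^2+e^2).$$

Step 4 showed that $P>0$. On a complement of this wave the problem is boundedly invertible. For $q-q_0=O(\delta)$, the scattered field is therefore the valley wave with amplitude

$$\frac{\int_\Gamma\eta b}{2P\,(q-q_0-iq'')},$$

plus a bounded remainder.

The absorbed fluence is proportional to $|\mathbf E_t|^2$, and only the $s$-component interferes with the laser field. Adding the contributions of $\pm q$, we obtain

$$\mathcal L\eta=\frac1P\,\frac{q-q_0}{(q-q_0)^2+q''^2}\;\mathcal W[\psi^0\psi]\int_\Gamma\eta b+O(\|\eta\|).$$

The first term has rank one. At $q=q_0+q''\operatorname{sgn}T$ its nonzero eigenvalue is $|T|/(2Pq'')$. This eigenvalue is simple, so the bounded remainder shifts it by $O(1)$. This proves (11). ∎

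Either sign of $T$ gives an instability, so only an exact cancellation is excluded. We have not proved that it never occurs. It does not occur if material removal is sufficiently concentrated near a maximum of $S_0$ at which $\psi\ne0$ and $|K|\ell<1$. At such a point $\partial_s\psi^0=0$, and hence $b\,\psi^0\psi>0$.

## 4 Discussion

The theory offers a common explanation of the three observations emphasized in [5].

1. **The effect is stronger in liquids.** The length $\rho$ is independent of $n$, while its threshold value falls from 164 nm in air to about 122 nm in the three liquids. Any profile with $\rho$ between these values is above threshold in the liquid and below it in air.

2. **The effect has a local threshold.** The condition $2\pi n\rho>\lambda$ is met by deep, narrow valleys and not by shallow ones. If the valleys deepen with local fluence, it is met first in the center of the line. This dependence is an assumption, since ripple depths are not reported in [5].

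3. **The two periods are comparable.** Parallel ripples start at $\lambda/n$ and are shorter above threshold. Table 2 compares this with the data. Water and methanol agree with the onset value, and ethanol lies on the allowed side of it. The error bars are large, so this shows consistency only.

**Table 2.** Predicted onset period and the periods measured in [5], in nm.

| Medium | Predicted $\lambda/n$ | Measured, parallel | Measured, perpendicular |
|---|---|---|---|
| water | 774 | 760 ± 128 | 620 ± 37 |
| ethanol | 757 | 640 ± 87 | 575 ± 56 |
| methanol | 774 | 790 ± 205 | 630 ± 30 |

*Absorption on sloped walls.* The mechanism favoured in [5] can be bounded within the same model. Let $\zeta=n/(n_m+i\kappa)$. On a plane wall of slope $\alpha$, the ratio of the p- and s-absorptances is

$$\frac{|1+\zeta\cos\alpha|^2}{|\cos\alpha+\zeta|^2}\le\frac1{\cos^2\alpha},$$

because $\operatorname{Re}\zeta\ge0$. In [5] the polarization deviates from the line by about 10° and $\alpha\le67^\circ$. The p-component therefore deposits at most $\tan^210^\circ/\cos^267^\circ<0.21$ times the energy of the s-component. It cannot dominate the absorption on such a wall.

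*Reflection from the walls.* Interference with light reflected from crater walls is known to produce ripples [17], and the data of [5] do not exclude it. Such fringes follow the scan direction, whereas the ripples derived here follow the polarization. Rotating the polarization relative to the scan would separate the two. A direct test is to irradiate prefabricated gratings of known $\rho$ in liquids of different index. The resonance should set in at $n=\lambda/2\pi\rho$.

*Limits of the model.* The impedance condition requires $(k\ell)^2\ll1$, here about 0.04, and radii of curvature larger than $\ell$. The rectangular entries of Table 1 are thus rigorous for the model but only indicative for real copper. Heating increases $\delta$ and lowers the gain (11). We have not treated disorder, oblique perturbations, leaky waves with $q<k$, or saturation. In particular, we derive the growth of parallel ripples, but not the subsequent erasure of the perpendicular ones.

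## 5 Conclusions

Perpendicular ripples on a metal acquire a bound wave with the symmetry of the laser field when $2\pi n\rho>\lambda$, with $\rho$ given by (4). Within the impedance model, this condition is necessary and sufficient for periods between $\lambda/2n$ and $\lambda/n$ under the conditions of the copper experiments. Above threshold, and apart from the stated degeneracies, parallel ripples outgrow perpendicular perturbations at small loss. The theory yields a sharp threshold, its dependence on the liquid and the onset period $\lambda/n$ without adjustable parameters. Cross-sections of the ripples near the transition would show whether this mechanism is the one acting in [5].
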